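\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\K}{\mathbb K}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\OO}{\mathbb O}
\newcommand{\fn}{\mathfrak n}\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Hom}{Hom}

\title{Springer fiber components for Jordan types contained in\\
$(a,3,2,\dots,2)$ are normal in types $A$, $B$ and $D$}
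\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a nilpotent element of Jordan type $\lambda$ in a general linear
or orthogonal Lie algebra. If $\lambda_2\le3$ and $\lambda_3\le2$, we prove
that all irreducible components of the Springer fiber over $N$ are normal, and
that they have rational singularities in characteristic zero. The largest
Jordan block and the number of blocks are arbitrary. In type $A$ neither
inequality can be weakened. In type $C$ normality already fails for $N^2=0$.
\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over an algebraically closed field
$\K$ with $\operatorname{char}\K\ne2$. Let $G$ be $\GL(V)$ (type $A$) or
$\SO(V)$ (types $B$ and $D$, the \emph{orthogonal case}). The points of the
flag variety $\cF=G/B$ are the complete flags, resp.\ the complete isotropic
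flags $V_1\subset\dots\subset V_{\lfloor n/2\rfloor}$, the last member being
taken in a fixed family in type $D$. The flags preserved by a nilpotent element
$N$ of the Lie algebra of $G$ form the \emph{Springer fiber} $\cF_N$. We write
$\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ for the Jordan type of $N$.

The singularities of the components of $\cF_N$ are understood for few Jordan
types. In type $A$, Fresse and Melnikov \cite{FM}, after Fung \cite{Fung},
showed that all components are smooth exactly when $\lambda$ is $(a,1^l)$,
$(a,b)$, $(a,b,1)$ or $(2,2,2)$. Singular components have mainly been studied
in the \emph{two columns case} $N^2=0$. There Perrin and Smirnov \cite{PS}
obtained normality, the Cohen--Macaulay property and rational singularities in
types $A$ and $D$. Jacques \cite{Jac} filled a gap in their argument for type
$D$, and treated all orbit closures of the centralizer of $N$ in types $A$, $B$
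and $D$. Bender and Perrin \cite{BP} dealt with elements of height $2$ in
simply laced Lie algebras. In all these cases the centralizer of $N$ has
finitely many orbits in $\cF$.

We go beyond this setting and allow any order of nilpotency. Let $X$ be an
irreducible component of $\cF_N$, in type $A$, $B$ or $D$.

\begin{theo}\label{main1}
If $\lambda_2\le3$ and $\lambda_3\le2$, then $X$ is normal.
\end{theo}

\begin{theo}\label{main2}
If moreover $\operatorname{char}\K=0$, then $X$ has rational singularities.
In particular it is Cohen--Macaulay.
\end{theo}

The hypothesis holds, for instance, whenever $\rk N^2\le2$. To explain it, let
$\mu$ be the Jordan type of $N$ on $\im N^2$. Its diagram is that of $\lambda$
without the first two columns. Put $m=|\mu|$. The hypothesis says that $\mu$ is
empty, $(m)$ or $(m-1,1)$. In the orthogonal case $\im N^2$ is a quadratic
space, and this means that $N|_{\im N^2}$ is \emph{regular} in its orthogonal
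Lie algebra. In type $A$ it means that $N|_{\im N^2}$ is regular or subregular.
In the regular case no new singularity appears.

\begin{theo}\label{main3}
Assume $\lambda_2\le2$ in type $A$, and $\lambda_2\le3$, $\lambda_3\le2$ in the
orthogonal case. Then each singularity of $X$ is smoothly equivalent to a
singularity of a component of a two columns Springer fiber, of type $A$,
resp.\ orthogonal. In type $A$ it follows that $X$ is Cohen--Macaulay in
positive characteristic too.
\end{theo}

The next result shows the limits of such statements.

\begin{theo}\label{main4}
Let $\K=\C$. The Springer fiber has a non-normal component in each of the
following cases:

(i) type $A$, when the diagram of $\lambda$ contains that of $(4,4,2^4,1)$,
$(4,3,3,2^3,1)$ or $(3^4,2^2,1)$;

(ii) types $B$ and $D$, when $\lambda=(3^3,1^2)$, resp.\ $\lambda=(3^3,1^3)$;

(iii) the Lie algebra $\mathfrak{sp}_8$, when $\lambda=(2^3,1^2)$.
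\end{theo}

Thus both bounds of Theorem \ref{main1} are optimal in type $A$, and the bound
on $\lambda_3$ is optimal in types $B$ and $D$. The three partitions in (i)
have $\mu=(2,2)$, $(2,1,1)$ and $(1^4)$. A nonempty partition containing none
of these is $(m)$, $(m-1,1)$ or $(1,1,1)$, whence:

\begin{coro}\label{main5}
Consider type $A$ over $\C$, and fix a partition $\mu\ne(1,1,1)$ of $m\ge1$.
The components of $\cF_N$ are normal for all $N$ having type $\mu$ on
$\im N^2$ if and only if $\mu=(m)$ or $\mu=(m-1,1)$.
\end{coro}

We have not settled the case $\mu=(1,1,1)$ in type $A$, nor whether the bound
on $\lambda_2$ is optimal in the orthogonal case. In positive characteristic we
prove the Cohen--Macaulay property only as stated in Theorem \ref{main3}.

The proofs replace $N$ by an operator of square zero on $V\oplus\im N^2$. This
is a variant of the removal of columns of Kraft and Procesi \cite{KP}. For
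$m=1$ in the orthogonal case it is the construction behind the shared orbits of
$\mathfrak{so}_n$ and $\mathfrak{so}_{n+1}$, see \cite{BKo} and
\cite[\S2]{FJLS}. It gives Theorem \ref{main3} (Section \ref{sec-red}). In the
subregular case it presents $X$, up to smooth equivalence, as the saturation
under a group $\SL_2$ of a hyperplane section of a two columns orbital variety.
We study this saturation by a toric degeneration (Section \ref{sec-hyp}) and by
a vanishing argument in the spirit of Kempf \cite{Ke} (Section \ref{sec-norm}).
Theorem \ref{main4} is proved in Section \ref{sec-ex}.

\section{Reduction to two columns}\label{sec-red}

\subsection{Preliminaries on orbital varieties}

We refer to \cite{Jan} for the following facts. Let $\fn$ be the nilradical of
the Lie algebra of $B$ and let $\OO=G\cdot N$. The irreducible components $\cV$
of $\OO\cap\fn$ are the \emph{orbital varieties} of $\OO$. We have
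\[
\dim\cV=\tfrac12\dim\OO,\qquad \dim X=\dim\fn-\tfrac12\dim\OO .
\]
The centralizer $Z_G(N)$ is smooth, so $\{g\in G\mid g^{-1}\cdot N\in\fn\}$
maps smoothly onto both $\cF_N$ and $\OO\cap\fn$. If $Z_G(N)$ is connected,
this gives a bijection between the components $X$ and the orbital varieties
$\cV$, in which $X$ and $\cV$ have the same preimage in $G$. Their
singularities are then smoothly equivalent. The centralizer is connected in
type $A$, and in the orthogonal case if $N^2=0$. The known results on two
columns can therefore be stated as follows.

\begin{theo}[\cite{PS}, \cite{Jac}]\label{twocol}
If $N^2=0$, the orbital varieties of $\OO$ are normal. They have rational
singularities in characteristic zero, and are Cohen--Macaulay in type $A$.
\end{theo}

\subsection{An operator of square zero}

Put $r=\rk N$ and fix a vector space $W$ of dimension $m$. In the orthogonal
case we endow $W$ with a nondegenerate symmetric form. For $x\in\OO$ the space
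$\im x^2$ then also has such a form, given by $\langle s,x^2v\rangle=(s,v)$,
and $x$ is skew for it. Let $V'=V\oplus W$, the sum being orthogonal in the
orthogonal case. We write $G_W,B_W,\fn_W$ and $G',B',\fn'$ for the analogues of
$G,B,\fn$; the Borel subgroups will be chosen later. Let $\OO'$ be the set of
elements of square zero and rank $r$ in the Lie algebra of $G'$. It is one
orbit, or two orbits exchanged by $\mathrm O(V')$.

Let $\Omega$ be the variety of pairs $(x,\iota)$, where $x\in\OO$ and
$\iota\colon W\to\im x^2$ is an isomorphism, resp.\ an isometry. It is a
principal bundle over $\OO$ with group $\GL(W)$, resp.\ $\mathrm O(W)$. To
$(x,\iota)$ we attach the endomorphism of $V'$
\[
x'=\begin{pmatrix}x&\iota\\ \phi&y\end{pmatrix},\qquad
\phi=-\iota^{-1}x^2,\qquad y=-\iota^{-1}x\iota .
\]
The block $y$ has Jordan type $\mu$. Let $\OO_\mu$ be its orbit and $d_\mu$ the
dimension of its Springer fiber.

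\begin{lemm}\label{square}
(i) The map $(x,\iota)\mapsto x'$ identifies $\Omega$ with a locally closed
subvariety of $\OO'$, equivariantly for $G\times G_W$.

(ii) In type $A$, an element of $\OO'$ lies in $\Omega$ if and only if its
block $\iota$ is injective, $\phi$ is surjective, and $y\in\OO_\mu$.

(iii) We have $\frac12\dim\OO'=\frac12\dim\OO+\dim B_W+d_\mu$.
\end{lemm}

\begin{proof}
(i) We have $x'(v,w)=(s,-\iota^{-1}xs)$, where $s=xv+\iota w$ runs over
$\im x$. Hence $x'^2=0$ and $\rk x'=r$. In the orthogonal case $x'$ is skew,
because $\langle w,\phi v\rangle=-(\iota w,v)$. The image is the graph of a
morphism defined on a locally closed set of pairs $(x,\iota)$.

(ii) The equation $x'^2=0$ gives $x^2=-\iota\phi$ and $x\iota=-\iota y$. Under
the stated conditions $\iota$ is thus an isomorphism onto $\im x^2$, and $x'$
has the form above. So $x$ has rank $r$, and type $\mu$ on $\im x^2$. This
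means that $x\in\OO$.

(iii) Let $c_1,c_2,\dots$ be the column lengths of $\lambda$, so that
$n=c_1+c_2+m$ and $r=c_2+m$. The dimension of $\OO$ is $n^2-\sum c_i^2$,
resp.\ $\binom n2-\frac12\sum(c_i^2+(-1)^ic_i)$. By these formulas, both
$\dim\OO'$ and $\dim\OO+2\dim G_W-\dim\OO_\mu$ are equal to $2r(c_1+m)$,
resp.\ $r(c_1+m-1)$. Now use $d_\mu=\dim\fn_W-\frac12\dim\OO_\mu$.
\end{proof}

A \emph{shuffle} of complete (isotropic) flags $V_\bullet$ in $V$ and
$W_\bullet$ in $W$ is a maximal chain of subspaces $V_i\oplus W_j$. Its
stabilizer in $G'$ is a Borel subgroup. Its \emph{pattern} is the sequence of
pairs $(i,j)$.

\begin{lemm}\label{shuffle}
Let $(x,\iota)\in\Omega$ and $V_\bullet\in\cF_x$. There are a $y$-stable
complete (isotropic) flag $W_\bullet$ and a shuffle of $V_\bullet$ and
$W_\bullet$ preserved by $x'$. In type $A$ one can take for $W_\bullet$ the
flag of the spaces $\iota^{-1}x^2V_i$, with a pattern depending only on their
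dimensions.
\end{lemm}

\begin{proof}
Identify $W$ with $\im x^2$. If $W_j$ is $x$-stable and
$x^2V_i\subset W_j\subset V_i$, then $V_i\oplus W_j$ is $x'$-stable. This
applies to the chain
\[
\cdots\subset V_{i-1}\oplus x^2V_{i-1}\subset V_{i-1}\oplus x^2V_i\subset
V_i\oplus x^2V_i\subset\cdots,
\]
which settles type $A$. In the orthogonal case we use this chain up to
$i=h=\lfloor n/2\rfloor$. The subspace $x^2V_h^\perp$ of $W$ is isotropic,
since it lies in $V_h$, and its orthogonal in $W$ is $W\cap V_h$. Extend the
spaces $x^2V_1,\dots,x^2V_h,x^2V_h^\perp$ to a stable complete isotropic flag
$W_\bullet$. All its members lie in $W\cap V_h$, so we can end the chain with
spaces $V_h\oplus W_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

Take $W=\im N^2$, and let $N'$ be attached to $(N,\mathrm{id})$. As $N|_W$ is
regular, we have $d_\mu=0$, and $N$ preserves only finitely many complete
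(isotropic) flags of $W$. The component $X$ is irreducible, so one flag
$W_\bullet$ and one pattern serve in Lemma \ref{shuffle} for all
$V_\bullet\in X$. Let $B_W$ be the stabilizer of $W_\bullet$. Let $B'$ be the
stabilizer of the shuffle, with this pattern, of $W_\bullet$ and the flag fixed
by $B$.

Consider the orbit map
\[
\Psi\colon G\times B_W\to\Omega_1:=(G\times B_W)\cdot N',\qquad
(g,b)\mapsto(g,b)^{-1}\cdot N'.
\]
The stabilizer of $N'$ is isomorphic to the subgroup scheme of those
$g\in Z_G(N)$ with $g|_W\in B_W$. It contains the identity component of the
smooth group $Z_G(N)$, since that component fixes $W_\bullet$. Hence $\Psi$ is
smooth of relative dimension $\dim Z_G(N)$.

The irreducible closed subvariety $T=\{g\mid gB\in X\}\times B_W$ is smooth
over $X$. We have $\Psi(T)\subset\fn'$, so $\Psi(T)$ lies in an orbital variety
$\cV'$ of $\OO'$. By Lemma \ref{square},
\[
\dim T=\dim Z_G(N)+\tfrac12\dim\OO+\dim B_W=\dim Z_G(N)+\dim\cV'.
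\]
The locally closed subset $\Omega_1\cap\cV'$ is therefore dense, hence open, in
$\cV'$. Its preimage under $\Psi$ has pure dimension $\dim T$, and it is normal
by Theorem \ref{twocol}. So $T$ is one of its connected components, and
$T\to\cV'$ is smooth. \qed

\section{Hyperplane sections in the two columns case}\label{sec-hyp}

Here and in the next section we work in type $A$. Fix a basis
$e_1,\dots,e_{n'}$ of $V'$, and let $\fn'$ consist of the strictly upper
triangular matrices. For an interval $I$ of indices, $\rk_I(x')$ is the rank of
the submatrix with rows and columns in $I$. Fix $i<j$. Let
$S=\SL(\langle e_i,e_j\rangle)$, acting trivially on the other basis vectors,
and let $B_S=S\cap B'$. Our aim is the following result.

\begin{prop}\label{sweep}
Let $\cV'$ be an orbital variety of $\OO'$ whose general element satisfies
$\rk_{[i,j]}(x')\ge2$, and let $D=\{x'\in\cV'\mid x'_{ij}=0\}$. Then $S\cdot D$
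is a closed, irreducible and normal subvariety of $\OO'$, of dimension at most
$\dim\cV'$. It has rational singularities in characteristic zero.
\end{prop}

\subsection{A birational model}

Let $U=\K^r$ and $\A=\Hom(V',U)\times\Hom(U,V')$. A point $(u,\xi)$ of $\A$ is
a collection of vectors $u_v\in U$ and covectors $\xi_v\in U^*$, for
$v\in[1,n']$. Let $\A^\circ$ be the open set where $u$ is surjective and $\xi$
is injective. The map $(u,\xi)\mapsto x'=\xi u=(\xi_v(u_w))_{v,w}$ makes
$\A^\circ$ a principal $\GL(U)$-bundle over the matrices of rank $r$. The
preimage of $\OO'$ is the zero set of
\[
\Phi=u\xi=\sum_vu_v\otimes\xi_v .
\]

Take $(u,\xi)$ above a general point of $\cV'$. Let $q_1<\dots<q_r$ be the
indices $q$ such that $u_q\notin\langle u_v\mid v<q\rangle$. Let
$p_1<\dots<p_r$ be the indices $p$ such that
$\xi_p\notin\langle\xi_v\mid v>p\rangle$. We get two complete flags of $U$:
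\begin{equation}\label{flags}
E_k=\langle u_{q_1},\dots,u_{q_k}\rangle,\qquad
F_l=\langle\xi_{p_{l+1}},\dots,\xi_{p_r}\rangle^\perp .
\end{equation}
We have $q_k\ne p_l$ for all $k,l$. Indeed, if $v=q_k=p_l$, then
$u_v\otimes\xi_v$ would be the only term of $\Phi$ to induce a nonzero map
$F_l\to U/E_{k-1}$. Put $k(v)=\#\{k\mid q_k\le v\}$ and
$l(v)=\#\{l\mid p_l<v\}$. Since $x'\in\fn'$, we have $E_{k(v)}\subset F_{l(v)}$
for all $v$.

We now keep only the integers $q_k,p_l$, and define
\begin{align*}
H&=\{(E_\bullet,F_\bullet)\mid E_{k(v)}\subset F_{l(v)}\text{ for all }v\},\\
\cT&=\{(E_\bullet,F_\bullet,u,\xi)\in H\times\A\mid u_v\in E_{k(v)},\
\xi_v\in F_{l(v)}^\perp\text{ for all }v\}.
\end{align*}
Here $H$ is a projective variety of pairs of complete flags of $U$, and $\cT$
is a $B'$-stable vector bundle over $H$. On $\cT$ the matrix $\xi u$ is
strictly upper triangular, and $\Phi$ is a section of the vector bundle
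\[
\fh=\{f\in\mathrm{End}(U)\mid f(F_l)\subset E_{k(p_l)}\text{ for all }l\}.
\]
Let $\cM_0\subset\cT$ be the zero scheme of $\Phi$. Let $\cM\subset\cM_0$ be
the zero scheme of the $B_S$-semi-invariant function $\xi_i(u_j)$.

\begin{prop}\label{model}
The variety $H$ is smooth and irreducible, and $\Phi$ is a regular section of
$\fh$. The schemes $\cM_0$ and $\cM$ are irreducible and normal, with rational
singularities in characteristic zero, and $\cM$ is a divisor in $\cM_0$.
\end{prop}

\subsection{A toric degeneration}

We prove Proposition \ref{model}. Choose bases $(\epsilon_k)$ and $(f_l)$ of
$U$ adapted to $E_\bullet$ and $F_\bullet$, and write
\[
\epsilon_k=\sum_lg_{lk}f_l,\qquad u_v=\sum_kb_{kv}\epsilon_k,\qquad
a_{vl}=\xi_v(f_l).
\]
The conditions defining $\cT$ say that the only coordinates allowed to be
nonzero are
\[
g_{lk}\ \ (p_l<q_k),\qquad b_{kv}\ \ (v\ge q_k),\qquad a_{vl}\ \ (v\le p_l).
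\]
So the bundle of pairs of adapted bases over $H$ is the product of $\GL(U)$
with an open subset of a vector space, and $H$ is smooth and irreducible. The
pullback of $\cM$ to this bundle is the product of $\GL(U)$ with the open set
$\det g\ne0$ of the cone defined by the polynomials
\[
\Phi_{kl}=\sum_{q_k\le v\le p_l}b_{kv}a_{vl}\quad(q_k<p_l),\qquad
\psi=\sum_{l,k}a_{il}\,g_{lk}\,b_{kj}.
\]
For $\cM_0$ one omits $\psi$.

Call a system of homogeneous polynomials \emph{good} if it is a regular
sequence defining a normal (hence irreducible) cone, with rational
singularities in characteristic zero. We must show that $(\Phi_{kl})$ and
$(\Phi_{kl},\psi)$ are good. If a system depends polynomially on a parameter
$\tau$ and is good at $\tau=0$, then it is good for general $\tau$. Indeed,
these properties are open in flat families (see \cite{El} for rational
singularities), and it suffices to check them near the vertex.

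\medskip\noindent\emph{Step 1: degeneration of $\psi$.}
We have $x'=agb$. Only the $g_{lk}$ with $i\le p_l<q_k\le j$ contribute to the
submatrix indexed by $[i,j]$. By the hypothesis on the rank, there are two such
pairs $(l_1,k_1)$ and $(l_2,k_2)$ with $l_1<l_2$ and $k_1\ne k_2$. Write
$p=p_{l_1}$ and $p'=p_{l_2}$, so that $i\le p<p'<j$.

For general $\tau$, there is an element of $B'$ which replaces $\xi_i$ by
$\xi_{p'}+\tau\xi_p+\tau^2\xi_i$ and fixes the other $\xi_v$. It changes
neither $u_j$ nor $\Phi$. Next we multiply $g_{l_1k_1}$ by $\tau^{-1}$, keep
$g_{l_2k_2}$, and multiply the other $g_{lk}$ by $\tau$. Since $a_{p'l_1}=0$,
the transform of $\psi$ is polynomial in $\tau$. Its value at $\tau=0$ is
\[
\psi_0=g_{l_1k_1}m_1+g_{l_2k_2}m_2,\qquad m_1=a_{pl_1}b_{k_1j},\quad
m_2=a_{p'l_2}b_{k_2j}.
\]

\noindent\emph{Step 2: degeneration of $\Phi$.}
Let $v_1<\dots<v_{2r}$ be the integers $q_k,p_l$ in increasing order. If
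$q_k<p_l$, then $q_k\le v_{k+l-1}<v_{k+l}\le p_l$. Give $b_{kv_s}$ the weight
$-(2s+1-4k)^2$, give $a_{v_sl}$ the weight $-(2s+1-4l)^2$, and give the
remaining variables $a,b$ a very negative weight. The weight of
$b_{kv_s}a_{v_sl}$ is $-2(2s+1-2k-2l)^2-8(k-l)^2$. The part of highest weight
of $\Phi_{kl}$ is therefore
\[
\beta_{kl}=b_{kv_{s-1}}a_{v_{s-1}l}+b_{kv_s}a_{v_sl},\qquad s=k+l.
\]
Choose the weights of the $g_{lk}$ so that $\psi_0$ is homogeneous. It remains
to prove that the binomial systems $(\beta_{kl})$ and $(\beta_{kl},\psi_0)$ are
good.

\medskip\noindent\emph{Step 3: the binomial systems.}
Let $z\in[1,n']$. Give $a_{vl}$ the weight $-v$ if $v\le z$ and $v$ if $v>z$,
and give the other variables the weight $0$. Refine the degree and this weight
to a term order. The leading monomial of $\beta_{kl}$ is $b_{kv}a_{vl}$, where
$v=v_{k+l-1}$ if $v_{k+l}\le z$, and $v=v_{k+l}$ otherwise. This index $v$ is a
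strictly increasing function of $k+l$, so the leading monomials are pairwise
coprime. Hence the $\beta_{kl}$ form a regular sequence and a Gr\"obner basis.
Moreover, the leading monomials involve
\begin{equation}\label{unused}
\text{no $b_{kz}$, no $a_{zl}$, and no $a_{p_ll}$ with $p_l\le z$.}
\end{equation}

Letting $z$ vary, we see that every variable is a nonzerodivisor in
$A=\K[a,b]/(\beta_{kl})$. Once the variables are inverted, the equations
$\beta_{kl}$ eliminate the $b_{kv_{k+l}}$ one after the other, leaving a ring
of Laurent polynomials. So $A$ is a domain.

Now take $z=j$. By \eqref{unused}, the monomials $m_1,m_2$ and the leading
monomials of the $\beta_{kl}$ are pairwise coprime. Thus $m_1,m_2$ is a regular
sequence in $A$. It follows that $A[g]/(\psi_0)$ is a polynomial ring over the
Rees algebra of $(m_1,m_2)$, hence a domain.

Both systems therefore generate prime binomial ideals containing no variable.
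After rescaling the variables, these are homogeneous toric ideals. Their
initial ideals for $z=j$ are squarefree, since the leading monomials of the
generators are squarefree and pairwise coprime. A homogeneous toric ideal with
a squarefree initial ideal defines a normal cone \cite[Proposition 13.15]{St},
and normal toric varieties have rational singularities. This proves Proposition
\ref{model}. \qed

\section{Normality}\label{sec-norm}

\subsection{Some vanishing results}

For a $B_S$-variety $Y$ we put $\widehat Y=S\times^{B_S}Y$. For a $B_S$-module
$M$, we write $H^q(M)$ for the cohomology of the associated sheaf on
$S/B_S=\PP^1$. The functor $H^1$ is right exact. Let $\ell$ be the $B_S$-stable
line in the standard $S$-module; its sheaf is $\cO(-1)$. For every $S$-module
$M$ we have
\begin{equation}\label{acyclic}
H^0(M)=M,\qquad H^1(M)=H^1(M\otimes\ell)=0 .
\end{equation}

Enlarge $\A$ to $\A^+$ by adding finitely many \emph{extra} vectors of $U$ and
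covectors of $U^*$, on which $S$ acts trivially. Attach an index $k\in[0,r]$ to
each extra vector and an index $l\in[0,r]$ to each extra covector. Define
$\cT^+\subset H\times\A^+$ like $\cT$, asking in addition that each extra
vector lie in its $E_k$ and each extra covector in its $F_l^\perp$.

\begin{lemm}\label{linear}
Let $\cZ$ be $\cT^+$ or $\widehat{\cT^+}$. Then $\K[\A^+]\to H^0(\cZ,\cO)$ is
surjective, and $H^q(\cZ,\cO)=0$ for $q>0$.
\end{lemm}

\begin{proof}
Let $Z\subset\A^+$ be the image of $\cT^+$ and let $J$ be its ideal. By
\eqref{flags}, the map $\cT^+\to Z$ is a resolution of singularities. Order all
the vectors so that their indices $k$ do not decrease, and all the covectors so
that their indices $l$ do not decrease, extending the orders of the $u_v$ and
of the $\xi_v$.

Take a point of $Z$. Put $r$ arbitrary vectors after its last vector and $r$
arbitrary covectors before its first covector. Form the matrix of all pairings,
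with rows indexed by the covectors. The closure $\Sigma$ of the set of these
matrices is irreducible, and is stable under left and right multiplication by
upper triangular matrices. It is thus a matrix Schubert variety. Its open
subset where the upper right $r\times r$ block is invertible is isomorphic to
$Z\times\GL_r$: use $\GL(U)$ to turn the last $r$ vectors into a fixed basis.

We use two results of Fulton \cite{Ful}. The ideal of $\Sigma$ is generated by
the minors of prescribed sizes of its lower left submatrices. Moreover,
$\Sigma$ is the image, under a smooth morphism, of the preimage of a Schubert
variety in a general linear group. Now Schubert varieties have resolutions
$\pi$ with $R\pi_*\cO=\cO$ \cite[Chapter 3]{BK}, and the sheaves $R^q\pi_*\cO$
do not depend on the resolution \cite[Theorem 1]{CR}. By flat base change,
$H^0(\cT^+,\cO)=\K[\A^+]/J$ and the higher cohomology vanishes. This settles
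the case of $\cT^+$.

It follows that $H^q(\widehat{\cT^+},\cO)=H^q(\K[\A^+]/J)$. By \eqref{acyclic},
we only have to prove that $H^1(J)=0$. Since
$H^1(\K[\A^+]\otimes M)=\K[\A^+]\otimes H^1(M)$ and $H^1$ is right exact, it
suffices to generate $J$ by $B_S$-submodules $M$ with $H^1(M)=0$.

Specialize the $r$ added vectors and covectors to fixed bases. We find that $J$
is generated by spaces $M$, each spanned by all minors of some size $d$ of the
pairing between a final segment of covectors and an initial segment of vectors.
Such an $M$ is a quotient of
$\Lambda^dM_{\rm row}\otimes\Lambda^dM_{\rm col}$, where $M_{\rm row}$ and
$M_{\rm col}$ are the $B_S$-modules with bases indexed by the two segments. If
the columns contain $u_i$ but not $u_j$, then $M_{\rm col}$ is the sum of
$\ell$ and a trivial module. Otherwise it is an $S$-module. Likewise,
$M_{\rm row}$ is the sum of $\ell$ and a trivial module if the rows contain
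$\xi_j$ but not $\xi_i$, and is an $S$-module otherwise. By \eqref{acyclic}, we
have $H^1(M)=0$ unless $\ell$ occurs in this way on both sides.

In that remaining case, the minors which do not use the column $u_i$ still span
a submodule with $H^1=0$. All rows come after $\xi_i$, so the other minors lie
in the ideal generated by
\[
M_1=\langle\,\eta(u_i)\mid\eta=\xi_i\text{ or }\eta\text{ a covector after }
\xi_i\,\rangle .
\]
We have $M_1\subset J$, because $E_{k(i)}\subset F_{l(i)}$. As both $\xi_i$ and
$\xi_j$ occur in $M_1$, it is the tensor product of an $S$-module with $\ell$.
Thus $H^1(M_1)=0$, and the proof is complete.
\end{proof}

We use the same notation for a bundle on $H$ and for its pullbacks.

\begin{lemm}\label{koszul}
Let $\cZ$ be $\cT$ or $\widehat\cT$, and let $q\ge d\ge1$.

(i) If $\mathcal L$ is a tensor product of $d$ line bundles of the form
$(E_k/E_{k-1})^*$ or $F_l/F_{l-1}$, then $H^q(\cZ,\mathcal L)=0$.

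(ii) We have $H^q(\cZ,\Lambda^d\fh^*)=0$.
\end{lemm}

\begin{proof}
(i) In Lemma \ref{linear}, take the part which is linear in each extra vector
and covector. It says that a tensor product of bundles $E_k^*$ and $U/F_l$ has
no higher cohomology on $\cZ$, and that its sections all come from the
corresponding tensor product of trivial bundles $U^*$ and $U$. Now use the
resolutions
\[
0\to(E_k/E_{k-1})^*\to E_k^*\to E_{k-1}^*\to0,\qquad
0\to F_l/F_{l-1}\to U/F_{l-1}\to U/F_l\to0 .
\]
Their tensor product is a right resolution of $\mathcal L$ by acyclic bundles,
in degrees $0,\dots,d$. The surjection from the trivial bundle onto the last
term factors through the preceding term. So the last map is surjective on
sections, which proves (i).

(ii) The bundle $\fh^*$ has a filtration with quotients
$(F_l/F_{l-1})\otimes E_{k(p_l)}^*$. Hence $\Lambda^d\fh^*$ has one with
quotients
\[
\bigotimes_l\,(F_l/F_{l-1})^{\otimes d_l}\otimes\Lambda^{d_l}E_{k(p_l)}^*,
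\qquad\sum_ld_l=d .
\]
Each $\Lambda^cE_k^*$ has a left resolution whose term in homological degree
$e$ is $D^e((U/E_k)^*)\otimes\Lambda^{c-e}U^*$, where $D^e$ is the divided
power. So each quotient has a left resolution whose term in degree $e$ is
filtered by products of $d+e$ line bundles as in (i). Such a product has no
cohomology in degree $q+e$.
\end{proof}

\begin{coro}\label{vanish}
The map $\K[\A]\to H^0(\widehat\cM,\cO)$ is surjective, and
$H^q(\widehat\cM,\cO)=0$ for $q>0$.
\end{coro}

\begin{proof}
The Koszul complex of $\Phi$ is exact by Proposition \ref{model}. By Lemma
\ref{koszul}, the ideal sheaves of $\cM_0$ in $\cT$ and of $\widehat{\cM_0}$ in
$\widehat\cT$ thus have no higher cohomology. With Lemma \ref{linear}, this
gives both assertions for $\cM_0$ and for $\widehat{\cM_0}$.

The function $\xi_i(u_j)$ has the weight of $\ell^{-2}$. So the ideal sheaf of
$\widehat\cM$ in $\widehat{\cM_0}$ is the pullback of $\cO_{\PP^1}(2)$, and its
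cohomology groups are the $H^q(H^0(\cM_0,\cO)\otimes\ell^{-2})$. They vanish
for $q\ge2$. For $q=1$ we get a quotient of
$\K[\A]\otimes H^1(\PP^1,\cO(2))=0$.
\end{proof}

\subsection{Proof of Proposition \ref{sweep}}

The image of $\cM_0$ in $\A$ is closed, irreducible and $\GL(U)$-stable. Its
intersection with $\A^\circ$ is therefore the preimage of a closed irreducible
subset of $\OO'\cap\fn'$. This subset contains the general point of $\cV'$, so
it equals $\cV'$. Let $Y\subset\A$ be the image of $\widehat\cM$. It is closed
and irreducible, and $Y\cap\A^\circ$ is the preimage of $S\cdot D$. Since $D$
is a proper $B_S$-stable closed subset of $\cV'$, we have
$\dim S\cdot D\le\dim D+1\le\dim\cV'$.

By Corollary \ref{vanish}, the proper map $\pi\colon\widehat\cM\to Y$ satisfies
$R\pi_*\cO=\cO_Y$. As $\widehat\cM$ is normal, so is $Y$. In characteristic
zero $\widehat\cM$ has rational singularities, and this property descends along
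a morphism $\pi$ for which $\cO_Y\to R\pi_*\cO$ has a left inverse
\cite[Theorem 1]{Ko}. Finally, $Y\cap\A^\circ\to S\cdot D$ is a principal
$\GL(U)$-bundle. \qed

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

By Theorems \ref{main3} and \ref{twocol}, only type $A$ with $\mu=(m-1,1)$
remains, and we may replace $X$ by its orbital variety $\cV$. Here $d_\mu=1$.
For $y$ of type $\mu$, the Springer fiber of $y$ is the union of the lines
$C_t(y)$, $t\in[1,m-1]$, defined by
\[
W_s=\im y^{m-1-s}\quad(0<s<t),\qquad W_s=\Ker y^{s-1}\quad(s>t).
\]
Fix bases of $V$ and $W$, with flags $V_\bullet$ and $W_\bullet$ and with
corresponding Borel subgroups $B$ and $B_W$. Let $\cV^\circ\subset\cV$ be the
open set where all $\dim x^2V_s$ are maximal. Let $\cY_0\subset\Omega$ be the
set of $(x,\iota)$ such that $x\in\cV^\circ$ and $\iota W_\bullet$ is the flag
of the spaces $x^2V_s$. It is a principal $B_W$-bundle over $\cV^\circ$, so it
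is irreducible. For some $t$ it is therefore contained in
\[
\cY=\{(x,\iota)\in\Omega\mid x\in\cV,\ W_\bullet\in C_t(y)\}.
\]
This is a principal bundle over $\cV$ under a minimal parabolic subgroup of
$\GL(W)$, and it suffices to prove the theorems for $\cY$. By Lemma
\ref{square}, $\cY$ is locally closed in $\OO'$ and has dimension
$\frac12\dim\OO'$.

By Lemma \ref{shuffle}, we can shuffle the two bases into a basis
$e_1,\dots,e_{n'}$ such that $\cY_0\subset\fn'$. Let $e_i$ and $e_j$ be the
basis vectors number $t$ and $t+1$ of $W$. Then $S\cdot\cY_0$ is dense in
$\cY$. Moreover $x'_{ij}=0$ on $\cY_0$, since $yW_{t+1}\subset W_{t-1}$. Choose
an orbital variety $\cV'$ of $\OO'$ containing $\cY_0$.

Suppose that $\rk_{[i,j]}\ge2$ at the general point of $\cV'$. With the
notation of Proposition \ref{sweep}, we have $\cY\subset S\cdot D$. Comparing
dimensions, we see that $\cY$ is dense, hence open, in $S\cdot D$. The
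proposition gives the result.

Suppose that $\rk_{[i,j]}\le1$ on $\cV'$. A matrix of rank at most one with
zero upper right entry has zero first row or zero last column. As $\cY_0$ is
irreducible, one of the two alternatives holds on all of $\cY_0$ for the
submatrix indexed by $[i,j]$. In the first case move $e_i$ to the place just
before $e_j$. In the second case move $e_j$ to the place just after $e_i$. The
elements of $\cY_0$ stay strictly upper triangular. Now $e_i$ and $e_j$ are
adjacent and $x'_{ij}=0$, so the conjugates of these elements under $S$ are
strictly upper triangular too. Hence $\cY$ lies in an orbital variety of $\OO'$
for the new order. It is open in it for dimension reasons, and Theorem
\ref{twocol} applies. \qed

\section{Non-normal components}\label{sec-ex}

In this section $\K=\C$ and we prove Theorem \ref{main4}. In each case we find
a proper birational morphism having a fiber made of two points. Its target is
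not normal, by Zariski's Main Theorem.

\subsection{Type $A$}

We recall Melnikov's description of the $B'$-orbits in $\OO'\cap\fn'$
\cite{Me}. They correspond to the sets of $r$ arcs $(p,q)$, $p<q$, with
pairwise distinct ends in $[1,n']$. On such an orbit $\rk_I$ is the number of
arcs contained in $I$. The closure order is the order of these rank functions.
An orbit is dense in an orbital variety exactly when no two arcs cross and no
unmatched point lies under an arc.

\begin{lemm}\label{nested}
Let $\Gamma\subset\OO'\cap\fn'$ be irreducible and let $I\subset J$ be
intervals. Then $\Gamma$ lies in an orbital variety on which $\rk_I$ and
$\rk_J$ have the same maximal values as on $\Gamma$.
\end{lemm}

\begin{proof}
Some orbit meets $\Gamma$ in a dense subset. Among the orbits whose closure
contains it and which have the same values of $\rk_I$ and $\rk_J$, take a
maximal one. Suppose it has crossing arcs $(a,c),(b,d)$, with $a<b<c<d$.
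Replacing them by $(a,d),(b,c)$, or by $(a,b),(c,d)$, gives a larger orbit. The
first move changes the rank only on the intervals which meet $\{a,b,c,d\}$ in
$\{b,c\}$. The second changes it only on those which meet it in $\{a,b\}$ or
$\{c,d\}$. As $I\subset J$, one of the moves preserves $\rk_I$ and $\rk_J$,
contradicting maximality. An unmatched point $b$ under an arc $(a,c)$ is
excluded in the same way, by replacing this arc by $(a,b)$ or by $(b,c)$.
\end{proof}

The example rests on the two eigenlines of a $2\times2$ matrix. It was
suggested by the example of Kashiwara and Saito \cite{KS}. Let $K=\C^2$ and
\[
V=K_1\oplus\dots\oplus K_8\oplus\C z,\qquad W=K_-\oplus K_+,
\]
where each $K_s$ is a copy of $K$. Write $k_s$ for the copy of $k\in K$ in
$K_s$, and put $k_0=k_-+k_2$. Fix $c\in\mathrm{End}(K)$. For $g\in\GL(K)$ and
$\theta\in K^*$, let $x'$ vanish on $K_1$, $K_3$, $K_4$ and $z$, and set
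\begin{gather*}
x'k_-=-x'k_2=k_1+\theta(k)z,\qquad x'k_5=k_0+k_4,\qquad x'k_6=k_0+k_3,\\
x'k_+=x'k_7=(ck)_0+(ck-k)_4+(k-gk)_3,\qquad x'k_8=k_+-k_7 .
\end{gather*}
Then $x'^2=0$, and
\begin{equation}\label{schur}
\begin{aligned}
x'\bigl(k_+-(ck-k)_5\bigr)&=k_0+(k-gk)_3,\\
x'\bigl(k_+-(ck-k)_5-(k-gk)_6\bigr)&=(gk)_0 .
\end{aligned}
\end{equation}
So $x'$ has rank $10$. Its block $\iota$ is injective and $\phi$ is surjective.
Its block $y$ kills $K_-$ and sends $k_+$ to $(ck)_-$. For $c$ of rank $2$, $1$
or $0$, the type $\mu$ of $y$ is $(2,2)$, $(2,1,1)$ or $(1^4)$. By Lemma
\ref{square} we have $x'\in\Omega$, where $\lambda$ is the corresponding
partition of $17$ in Theorem \ref{main4}\,(i).

Given a basis $w_1,\dots,w_4$ of $W$, we write the matrix of $x'$ in the order
\[
K_1,\ w_1,\ z,\ K_2,\ K_3,\ K_4,\ w_2,\ K_5,\ w_3,\ K_6,\ K_7,\ w_4,\ K_8 .
\]
Let $I$ be the interval from $K_4$ to $w_3$, and $J$ the interval from $K_3$ to
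$K_6$. First let $\theta=0$. The matrix is strictly upper triangular if and
only if $w_1,w_2$ span $K_-$. In that case $w_1$ defines a line $L\subset K$,
and the class of $w_3$ in $W/K_-$ defines a line $L'\subset K$. By
\eqref{schur},
\begin{equation}\label{eigen}
\rk_I(x')\le2\iff L'=L,\qquad \rk_J(x')\le4\iff gL'=L .
\end{equation}
Triangularity and these two ranks are unchanged if we allow any $\theta$
vanishing on $L$.

Let $\Gamma$ be the set of matrices obtained from all $(g,\theta,w_\bullet)$
with $\langle w_1,w_2\rangle=K_-$, $L'=L=gL$ and $\theta(L)=0$. These data form
a bundle over $\PP(K)$ with irreducible fibers, so $\Gamma$ is irreducible. By
Lemma \ref{nested}, it lies in an orbital variety $\cV'$ on which $\rk_I\le2$
and $\rk_J\le4$. The blocks $y$ of its elements lie in an orbital variety
$\cV_\mu$ of $\OO_\mu$, which has codimension $d_\mu$ in $\fn_W$. Let $\Delta$
be an irreducible component containing $\Gamma$ of
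\[
\{x'\in\cV'\cap\Omega\mid y\in\overline{\cV_\mu}\}.
\]
By Lemma \ref{square}\,(ii), this set is open in the preimage of
$\overline{\cV_\mu}$ under $\cV'\to\fn_W$. Therefore
\[
\dim\Delta\ge\dim\cV'-d_\mu=\tfrac12\dim\OO+\dim B_W .
\]
The variety $\Delta$ is closed in $\Omega$ and $B_W$-stable, so the map
$\Delta/B_W\to\OO\cap\fn$ is proper.

Let $x_0\in\OO$ be the block $x$ for $\theta=0$ and for a $g$ with distinct
eigenvalues. By \eqref{eigen}, the fiber over $x_0$ has exactly two points,
given by the two eigenlines $L$ of $g$. The map is thus generically finite, and
its image is an orbital variety $\cV$.

Let $\widetilde\cV$ be the image of $\Delta/B_W$ in $\cV\times\PP(K_1)$ under
$(x,\iota)\mapsto(x,\C\,\iota w_1)$. At the points of $\Gamma$ with
$\theta\ne0$, the space $K_1\cap\im x^2$ is a line. The same then holds at the
general point of $\cV$, where this line must be $\C\,\iota w_1$. So
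$\widetilde\cV\to\cV$ is proper and birational, and its fiber over $x_0$ has
two points. Hence neither $\cV$ nor the corresponding component of $\cF_N$ is
normal.

Finally, add a box to $\lambda$, and let $X$ be a component for $\lambda$. Some
component for the new diagram has an open subset which is a locally trivial
bundle with fiber $X$ over a smooth base \cite[proof of Theorem 2.1]{FM}. By
induction we obtain Theorem \ref{main4}\,(i). \qed

\subsection{Types $B$, $C$ and $D$}

Bender and Perrin \cite{BP} found a non-normal closure of a $B$-orbit of square
zero elements in type $C$. We show that a component of a Springer fiber can be
non-normal as well.

Put $W=\im N$ in case (iii). In case (ii) write $\lambda=(3^3,1^l)$ with
$l\in\{2,3\}$, and put $W=\im N^2$. In both cases $W$ has dimension $3$ and is
the radical of the form restricted to $\Ker N$. It carries the nondegenerate
symmetric form $\langle s,Nv\rangle=(s,v)$, resp.\
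$\langle s,N^2v\rangle=(s,v)$, whose orthogonality we denote by $\angle$.
Choose an isotropic line $L\subset W$ for this form. Then choose an isotropic
plane $V_2\subset\Ker N$ with $V_2\cap W=L$.

In case (iii), choose a Lagrangian subspace $V_4\supset V_2+L^\angle$. As
$(L^\angle)^\perp=N^{-1}(L)$, we have $NV_4\subset V_2$. So all flags through
$V_2$ and $V_4$ lie in $\cF_N$. The choices of $L,V_2,V_4,V_1,V_3$ give a
family of dimension $1+3+1+1+1=7=\dim\cF_N$.

In case (ii), the space $\im N\cap N^{-1}(L)$ is isotropic of dimension $4$.
Choose a subspace $F$ of dimension $3$ in it with $F\supset L^\angle$, and put
$V_4=V_2+F$. Then $V_4$ is isotropic and $NV_4\subset L$. The space $F$ is
Lagrangian for the symplectic form $(s,Nv)\mapsto(s,v)$ on $\im N$. Hence
$NV_4^\perp\subset NF^\perp=F$, and again all isotropic flags through $V_2$ and
$V_4$ lie in $\cF_N$. The choices of $L,V_2,F,V_1,V_3$ and of a flag in
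$V_4^\perp/V_4$ give a family of pure dimension
$1+l+1+1+1+(l-1)=2l+3=\dim\cF_N$.

In both cases, fix an isotropic vector $z\in\Ker N\setminus W$. The flags of
the family with $V_4=W\oplus\C z$ form an irreducible set. Let $X$ be the
closure of a component of the family containing this set. It is a component of
$\cF_N$. Let $\widetilde X\subset X\times\PP(W)$ be the closure of the graph of
the rational map $V_\bullet\mapsto V_2\cap W$. For each of its points
$(V_\bullet,L)$, the line $L$ is isotropic in $W$ and contained in $V_2$.

Take a flag with $V_4=W\oplus\C z$ and with $V_2$ a nondegenerate plane of $W$,
spanned by two isotropic vectors $s$ and $s'$. Deforming $V_2$ inside $V_4$ to
$\langle s,s'+\varepsilon z\rangle$, or to
$\langle s+\varepsilon z,s'\rangle$, shows that this flag lies in $X$ and that
its fiber in $\widetilde X$ is $\{\C s,\C s'\}$. So $X$ is not normal, which
ends the proof of Theorem \ref{main4}. \qed

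\begin{thebibliography}{99}
\bibitem{BP} M.~Bender, N.~Perrin, \emph{Singularities of closures of spherical
$B$-conjugacy classes of nilpotent orbits}, arXiv:1412.5654.
\bibitem{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry
and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.
\bibitem{BKo} R.~Brylinski, B.~Kostant, \emph{Nilpotent orbits, normality, and
Hamiltonian group actions}, J. Amer. Math. Soc. 7 (1994).
\bibitem{CR} A.~Chatzistamatiou, K.~R\"ulling, \emph{Higher direct images of the
structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011).
\bibitem{El} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations},
Invent. Math. 47 (1978).
\bibitem{FM} L.~Fresse, A.~Melnikov, \emph{On the singularity of the irreducible
components of a Springer fiber in $\mathfrak{sl}_n$}, Selecta Math. 16 (2010);
arXiv:0905.1617.
\bibitem{FJLS} B.~Fu, D.~Juteau, P.~Levy, E.~Sommers, \emph{Local geometry of
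special pieces of nilpotent orbits}, arXiv:2308.07398.
\bibitem{Ful} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and
determinantal formulas}, Duke Math. J. 65 (1992).
\bibitem{Fung} F.~Fung, \emph{On the topology of components of some Springer
fibers and their relation to Kazhdan--Lusztig theory}, Adv. Math. 178 (2003).
\bibitem{Jac} S.~Jacques, \emph{Orbit closures in flag varieties for the
centralizer of an order-two nilpotent element: normality and resolutions for
types A, B, D}, arXiv:2207.09123.
\bibitem{Jan} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory},
in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004.
\bibitem{KS} M.~Kashiwara, Y.~Saito, \emph{Geometric construction of crystal
bases}, Duke Math. J. 89 (1997).
\bibitem{Ke} G.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent.
Math. 37 (1976).
\bibitem{Ko} S.~Kov\'acs, \emph{A characterization of rational singularities},
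Duke Math. J. 102 (2000).
\bibitem{KP} H.~Kraft, C.~Procesi, \emph{Closures of conjugacy classes of
matrices are normal}, Invent. Math. 53 (1979).
\bibitem{Me} A.~Melnikov, \emph{$B$-orbits of nilpotency order 2 and link
patterns}, Indag. Math. 24 (2013), 443--473.
\bibitem{PS} N.~Perrin, E.~Smirnov, \emph{Springer fiber components in the two
columns case for types $A$ and $D$ are normal}, Bull. Soc. Math. France 140
(2012); arXiv:0907.0607.
\bibitem{St} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Univ.
Lecture Ser. 8, Amer. Math. Soc., 1996.
\end{thebibliography}

\end{document}
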